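\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=27mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Lie}{{\rm Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Optimal bounds for irreducible subgroups]{Optimal bounds on the orders of irreducible subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a maximal subgroup $H$ in Aschbacher's collection $\cS$ of an almost simple classical group of dimension $n$ over $\F_q$, where $q=p^f$. Burness and Wang recently listed the cases with $|H| \geqs q^n$. We show that $|H| < 2f q^{(\log_2 n+1)(2\log_2 n+1)}$, unless $H$ is one of seven explicit exceptions, or its socle is an alternating group or a classical group in characteristic $p$ acting on a tensor module. For a tensor module of degree $k$ the exponent is replaced by $x^2-1$, where $\binom{x}{k}=n$. Both bounds are asymptotically attained. We deduce a description of the subgroups with $|H| \geqs q^{n^{\e}}$, for every $0<\e<1$ and all large $n$, and we list the cases with $|H| \geqs q^{(6n)^{2/3}}$ for all $n \geqs 37$.
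\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout this paper, $G$ is a finite almost simple classical group over $\F_q$, where $q=p^f$ and $p$ is prime. We denote its socle by $G_0$ and its natural module by $V$, and we put $n=\dim V$.

Aschbacher \cite{asch} showed that a core-free maximal subgroup $H$ of $G$ either preserves a natural geometric structure on $V$, or lies in a collection $\cS$ of almost simple, absolutely irreducible subgroups. The geometric subgroups are described in \cite{KL}. No list of the members of $\cS$ is available in general, and in applications an upper bound on $|H|$ often has to take its place.

Liebeck \cite{L85} proved that, with known exceptions, a subgroup $H \in \cS$ satisfies $|H|<q^{2n+4}$, or $|H|<q^{4n+8}$ when $G_0$ is unitary. Burness, Guralnick and Saxl \cite{BGS} obtained the bound $q^{2n+4}$ for unitary groups as well. The strongest result we know of is due to Burness and Wang \cite{BW}, who lower the bound to $q^n$. In each of these theorems the exponent is linear in $n$.

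Our aim is to find the true size of the exponent. It turns out to be quadratic in $\log n$, once a single source of examples is set aside. These are the alternating groups, and the classical groups in characteristic $p$, acting on composition factors of small tensor powers of their natural modules, where duals and Frobenius twists are allowed. We call these \emph{tensor modules}, and the number of tensor factors is the \emph{degree} (see Definition \ref{d:deg}). Set
\[
\gamma(n) = (\log n+1)(2\log n+1),
\]
and for an integer $k \geqs 1$ let $x_k(n)$ be the unique real number $x>k$ with $\binom{x}{k}=n$. For fixed $k$ we have $x_k(n)^2 \sim (k!\,n)^{2/k}$ as $n \to \infty$.

\begin{theorem}\label{t:main}
Let $H \in \cS$ be a maximal subgroup of $G$, and write $H_0$ for the socle of $H \cap G_0$. Then at least one of the following is true:
\begin{itemize}
\item[{\rm (i)}] $V$ is a tensor module for $H_0$ of degree $k \leqs \log n$, and $|H| < 2f q^{x_k(n)^2-1}$.
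\item[{\rm (ii)}] $(H_0,n)$ appears in Table \ref{tab:1}.
\item[{\rm (iii)}] $|H| < 2f q^{\gamma(n)}$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{lll} \hline
H_0 & n & \mbox{Conditions} \\ \hline
E_6^{\pm}(q) & 27 & \\
E_7(q) & 56 & \\
E_7(q) & 133-\delta_{2,p} & \\
E_8(q) & 248 & \\
{\rm U}_4(3) & 6 & q=2 \\
{\rm Suz} & 12 & q=2 \\
{\rm Co}_1 & 24 & q=2 \\ \hline
\end{array}
\]
\caption{The exceptions in Theorem \ref{t:main}(ii)}
\label{tab:1}
\end{table}

In large dimensions, this allows us to replace $q^n$ by $q^{n^{\e}}$ for any $\e$.

\begin{theorem}\label{t:eps}
For each $0<\e<1$ there is a constant $N(\e)$ such that the following hold for all $q$, all $n \geqs N(\e)$ and all $H \in \cS$.
\begin{itemize}
\item[{\rm (i)}] If $H_0$ is not alternating, then $|H| \geqs q^{n^{\e}}$ if and only if $V$ is a tensor module of degree at most $2/\e$.
\item[{\rm (ii)}] If $H_0=A_d$ and $|H| \geqs q^{n^{\e}}$, then $V$ is a tensor module of degree at most $1/\e$. The converse holds if $d \geqs 3q$.
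\end{itemize}
\end{theorem}

We also give an explicit statement in the style of \cite{BW}. Note that $(6n)^{2/3}<n$ precisely when $n \geqs 37$.

\begin{theorem}\label{t:explicit}
Let $H \in \cS$ and assume $n \geqs 37$. Then at least one of the following is true:
\begin{itemize}
\item[{\rm (i)}] $H_0$ is alternating and $V$ is its fully deleted permutation module, or $H_0$ is a classical group in characteristic $p$ and $V$ has degree at most $2$.
\item[{\rm (ii)}] $(H_0,n)$ appears in Table \ref{tab:2}.
\item[{\rm (iii)}] $|H|<q^{(6n)^{2/3}}$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll} \hline
H_0 & \mbox{Highest weight} & n & \mbox{Conditions} \\ \hline
{\rm L}_d^{\pm}(q) & \l_3 & d(d-1)(d-2)/6 & d \geqs 8 \\
{\rm L}_8^{\pm}(q) & \l_4 & 70 & \\
\Omega_{2r+1}(q) & \l_r & 2^r & r=6,7,8,\; p \geqs 3 \\
{\rm Sp}_{2r}(q) & \l_r & 2^r & r=6,7,8,\; p=2 \\
{\rm P\Omega}_{2r}^{\pm}(q) & \l_r & 2^{r-1} & r=7,8,9,\; \mbox{plus type if $r=8$} \\
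F_4(q) & \l_1 & 52 & p \geqs 3 \\
E_6^{\pm}(q) & \l_2 & 78-\delta_{3,p} & \\
E_7(q) & \l_7,\; \l_1 & 56,\; 133-\delta_{2,p} & \\
E_8(q) & \l_8 & 248 & \\
{\rm PSp}_8(3) & & 40 & q=2 \\
{\rm PSp}_{10}(3) & & 121 & q=2 \\ \hline
\end{array}
\]
\caption{The exceptions in Theorem \ref{t:explicit}(ii), with weights given up to automorphisms of $H_0$}
\label{tab:2}
\end{table}

\begin{remk}
We add some comments on these statements.
\begin{itemize}
\item[(a)] Neither bound in Theorem \ref{t:main} can be multiplied by a constant less than $1$, even for large $n$. For (iii) this is shown by half-spin modules, and for (i), in each degree $k \geqs 2$, by exterior powers. See Proposition \ref{p:sharp}.
\item[(b)] Since $2f \leqs q$, the bounds in Theorem \ref{t:main} are at most $q^{x_k(n)^2}$ and $q^{2(\log n)^2+3\log n+2}$.
\item[(c)] As in \cite{BW}, we do not decide which of the listed modules give maximal subgroups. In particular, Theorem \ref{t:eps} is a criterion for a subgroup that is known to lie in $\cS$.
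\item[(d)] We make no attempt to improve on \cite{BW} when $n \leqs 36$.
\end{itemize}
\end{remk}

Let $\Lie(p)$ be the set of simple groups of Lie type in characteristic $p$. Following \cite{L85,BW}, we treat the cases $H_0 \notin \Lie(p)$ and $H_0 \in \Lie(p)$ separately. The first is handled in Section \ref{s:notlie}. There the main tools are the degree bounds of Jansen \cite{Jansen} and Landazuri and Seitz \cite{LaSe}, and the work of Kleshchev, Larsen and Tiep \cite{KLT} on symmetric groups.

The second case occupies Section \ref{s:lie}, where we bound $n$ from below by combining Premet's theorem \cite{Premet} with a count of Weyl group orbits. This is a standard technique. It underlies the classifications in \cite{Lubeck,Martinez}, and estimates close to our Lemma \ref{l:dim} appear in \cite[Section 2]{GLT} and \cite[Section 4]{MRT}. We need a version that is sharp in every degree and is compatible with twisted tensor products. Theorems \ref{t:eps} and \ref{t:explicit} are proved in Sections \ref{s:eps} and \ref{s:explicit}, and sharpness is established in Section \ref{s:sharp}.

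\medskip

\noindent \textbf{Notation.} Simple groups are named as in \cite{KL}, and $\delta_{a,b}$ is the Kronecker delta. We write $\log$ for $\log_2$. The Tits group ${}^2F_4(2)'$ is counted as a sporadic group, and not as a group of Lie type.

\section{The collection $\cS$ and tensor modules}\label{s:prel}

We use the conventions of \cite[Section 2]{BW}, which are based on \cite[p.3]{KL}. The space $V$ is defined over $\F$, where $\F=\F_{q^2}$ if $G_0$ is unitary and $\F=\F_q$ otherwise. Special conventions apply when $G_0$ is ${\rm Sp}_4(2^f)$ or ${\rm P\Omega}_8^{+}(q)$, but Lemma \ref{l:red} covers all core-free subgroups in those cases. Otherwise, a member $H$ of $\cS$ is a core-free maximal subgroup with the following properties.
\begin{itemize}
\item[(S1)] $H$ is almost simple, and its socle $H_0$ is the image, modulo scalars, of an absolutely irreducible representation $\rho:L \to {\rm GL}(V)$ of a quasisimple group $L$.
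\item[(S2)] $\rho$ is not realisable over a proper subfield of $\F$.
\item[(S3)] $G_0$ is orthogonal or unitary if $\rho(L)$ fixes a nondegenerate quadratic or hermitian form, respectively. It is symplectic if $\rho(L)$ fixes a nondegenerate alternating form but no such quadratic form, and it is linear otherwise.
\end{itemize}
Let $\K$ be the algebraic closure of $\F_p$ and put $\bar V=V \otimes \K$.

Suppose $H_0 \in \Lie(p)$ is defined over $\F_t$, where $t=p^e$, and exclude the groups ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$. We may take $L$ to be the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group $X$ over $\K$. Let $r$ be the rank of $X$, let $\l_1,\ldots,\l_r$ be its fundamental weights in the Bourbaki ordering, and let $M(\mu)$ be the irreducible module of highest weight $\mu$. By Steinberg's theorems (see \cite[Section 5.4]{KL}) we have
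\begin{equation}\label{e:st}
\bar V \cong M(\mu_0) \otimes M(\mu_1)^{(p)} \otimes \cdots \otimes M(\mu_{e-1})^{(p^{e-1})}
\end{equation}
for unique $p$-restricted weights $\mu_a$, where the superscripts denote Frobenius twists. For the Suzuki and Ree groups, the $\mu_a$ are required to be supported on the short simple roots.

If $X$ is classical, we take it to be of type $A_r$ ($r \geqs 1$), $B_r$ ($r \geqs 3$, $p$ odd), $C_r$ ($r \geqs 2$) or $D_r$ ($r \geqs 4$), and we write $d$ for the dimension of its natural module. For a dominant weight $\mu=\sum_a c_a\l_a$, put
\[
\deg \mu = \sum_{a} c_a \min\{a,d-a\}.
\]

\begin{defn}\label{d:deg}
We define the \emph{degree} of $V$ in two situations.
\begin{itemize}
\item[(i)] If $H_0 \in \Lie(p)$ is classical, then the degree of $V$ is $\sum_a \deg \mu_a$. We call $V$ a \emph{tensor module} if $\deg \mu_a \leqs d/4$ for all $a$.
\item[(ii)] If $H_0=A_d$, then the degree of $V$ is the least value of $d-\nu_1$, taken over the $p$-regular partitions $\nu$ of $d$ such that $\bar V$ occurs in the restriction of the irreducible $\K S_d$-module $D^{\nu}$. It is infinite if there is no such $\nu$. We call $V$ a \emph{tensor module} if its degree is at most $d/4$.
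\end{itemize}
No other group has tensor modules. If $H_0$ can be viewed as an alternating or classical group in several ways, for instance via triality, then any one of them may be used.
\end{defn}

A tensor module of degree $k$ is a composition factor of a tensor product of $k$ modules of dimension $d$. In (i) these are Frobenius twists of the natural module or its dual, and in (ii) they are copies of the permutation module. In particular, $n \leqs d^k$.

It is convenient to put $\beta(n)=\gamma(n)+1=2(\log n)^2+3\log n+2$, so that
\[
2^{\beta(n)} \leqs 2fq^{\gamma(n)} \leqs q^{\beta(n)}.
\]

\begin{lem}\label{l:red}
Theorem \ref{t:main}(iii) holds if $n \leqs 4$, or $G_0={\rm P\Omega}_8^{\pm}(q)$, or $|H| \leqs 2^{19}$.
\end{lem}

\begin{proof}
If $n \leqs 4$, then $|\Aut(G_0)|<2fq^{n^2-1}$ and $n^2-1 \leqs \gamma(n)$. If $G_0={\rm P\Omega}_8^{\pm}(q)$, then $|H| \leqs |G|/3<2fq^{28}$ and $\gamma(8)=28$. Finally, $\beta(5)>19$.
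\end{proof}

We exclude these cases from now on. We will also need two elementary inequalities.

\begin{lem}\label{l:ineq}
Let $i,j \geqs 1$ and $\ell \geqs 2$ be integers, and put $u=\log \ell$.
\begin{itemize}
\item[{\rm (i)}] We have $\beta(\ell^i) \geqs i\beta(\ell)$. If $i \geqs 2$, then also $\beta(\ell^i)>i(4u^2+3u)$.
\item[{\rm (ii)}] If $y \geqs j\sqrt{i}$ is real, then $\binom{y\sqrt{i}}{ij} \leqs \binom{y}{j}^i$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $\beta(\ell^i)=2i^2u^2+3iu+2$ and $u \geqs 1$. For (ii), the bounds $ia+c+1 \geqs (a+1)(c+1)$ and $i^{i/2} \leqs i!$ give
\[
\binom{y\sqrt{i}}{ij} = \prod_{a=0}^{j-1}\prod_{c=0}^{i-1}\frac{y\sqrt{i}-ia-c}{ia+c+1}
\leqs \prod_{a=0}^{j-1}\frac{i^{i/2}(y-a)^i}{i!\,(a+1)^i} \leqs \binom{y}{j}^i. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main} for $H_0 \notin \Lie(p)$}\label{s:notlie}

The three propositions in this section establish the following result.

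\begin{thm}\label{t:notlie}
Suppose $H_0 \notin \Lie(p)$. Then either part (i) or (iii) of Theorem \ref{t:main} holds, or $q=2$ and $(H_0,n)$ is $({\rm U}_4(3),6)$, $({\rm Suz},12)$ or $({\rm Co}_1,24)$.
\end{thm}

\begin{prop}\label{p:spor}
Theorem \ref{t:notlie} is true for the sporadic groups.
\end{prop}

\begin{proof}
We have $n \geqs n_0$ and $|\Aut(H_0)|<2^{c}$, where $n_0$ and $c$ are given in Table \ref{tab:spor}. The bounds on $n$ come from \cite{Jansen}, and from \cite{ModAt} for the Tits group. In every row $c<\beta(n_0)$, except for ${\rm Suz}$ and ${\rm Co}_1$.

For ${\rm Suz}$, the inequality $\beta(13)>40$ leaves only $n=12$. For ${\rm Co}_1$, the tables of Hiss and Malle \cite{HM} show that $n=24$ or $n>250$, which leaves only $n=24$. In both cases $3^{\gamma(n)}>2^c$, so (iii) holds unless $q=2$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{lll} \hline
H_0 & n_0 & c \\ \hline
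{\rm M}_{11},\, {\rm M}_{12},\, {\rm J}_1 & 5 & 18 \\
{\rm M}_{22},\, {\rm J}_2 & 6 & 21 \\
{\rm M}_{23},\, {\rm M}_{24},\, {\rm J}_3,\, {\rm HS},\, {\rm McL},\, {}^2F_4(2)' & 9 & 31 \\
{\rm Suz} & 12 & 40 \\
{\rm Co}_3,\, {\rm Co}_2,\, {\rm Fi}_{22},\, {\rm Ru} & 22 & 47 \\
{\rm Co}_1 & 24 & 62 \\
{\rm He},\, {\rm O'N} & 45 & 40 \\
{\rm HN},\, {\rm Ly},\, {\rm Th},\, {\rm Fi}_{23},\, {\rm J}_4 & 111 & 67 \\
{\rm Fi}_{24}',\, \mathbb{B},\, \mathbb{M} & 781 & 180 \\ \hline
\end{array}
\]
\caption{Bounds for the sporadic groups}
\label{tab:spor}
\end{table}

For the alternating groups we use the following results. Here $\nu$ is a $p$-regular partition of $d$ and $l=d-\nu_1$.
\begin{itemize}
\item[(A1)] If $p$ is odd, then the largest number of disjoint transpositions with a common $(-1)$-eigenvector in $D^{\nu}$ is $\min\{l,\lfloor d/2 \rfloor\}$ \cite[Theorem A]{KLT}.
\item[(A2)] We have $\dim D^{\nu} \geqs \binom{\lfloor d/2 \rfloor}{l}$ if $p$ is odd, and $\dim D^{\nu} \geqs 2^l\binom{\lfloor d/3 \rfloor}{l}$ if $p=2$ \cite[Theorems A and C]{KLT}.
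\item[(A3)] If $p=2$, then $\dim D^{\nu} \geqs 2^l$ \cite[Theorem C]{KMT}.
\item[(A4)] If $d \geqs 12$, then a faithful irreducible module for $2.A_d$ has dimension at least $2^{\lfloor (d-3)/2 \rfloor}$ \cite[Main Theorem]{KT}.
\end{itemize}
An irreducible constituent of $D^{\nu}$ for $A_d$ has dimension at least $\frac{1}{2}\dim D^{\nu}$. So (A4) and a theorem of James \cite[Theorem 7]{James} give
\begin{equation}\label{e:james}
n \geqs d(d-5)/4 \quad \mbox{if $d \geqs 15$ and $V$ has degree greater than $1$.}
\end{equation}

\begin{prop}\label{p:alt}
Theorem \ref{t:notlie} is true for the alternating groups.
\end{prop}

\begin{proof}
Let $H_0=A_d$ and let $k$ be the degree of $V$. Since $|H|>2^{19}$ we have $d \geqs 10$, so $|H| \leqs d!$ and $n \geqs d-2$ (see \cite[Proposition 5.3.7]{KL}). If $k=1$, then $x_k(n)=n$ and $d!<2^{n^2}$, so (i) holds. Assume $k \geqs 2$.

For $d \leqs 14$ we have $\log d!<\beta(d-2)$. For $d \geqs 15$, $23$, $31$, $37$, the bound \eqref{e:james} gives $\beta(n)>72$, $111$, $142$, $161$, respectively. These numbers exceed $\log 22!$, $\log 30!$, $\log 36!$, $\log 40!$. Hence (iii) holds for $d \leqs 40$.

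Now let $d \geqs 41$, and put $m=\lfloor d/3 \rfloor$ and $h=\lfloor d/2 \rfloor$. Then $\log d!<m^2$. Indeed, $\log 41!<13^2$, and we can use induction because $3\log(3m+5)<2m+1$ for $m \geqs 13$.

\medskip

\noindent \emph{Case 1. $k \leqs d/4$}

\medskip

By (A2), $n$ is at least $\frac{1}{2}\binom{h}{k}$ or $2^{k-1}\binom{m}{k}$. Both numbers are at least $2^k$. Moreover $\binom{h}{k} \geqs (h/m)^k\binom{m}{k} \geqs 2\binom{m}{k}$, so
\begin{equation}\label{e:alt}
n \geqs \binom{\lfloor d/3 \rfloor}{k}.
\end{equation}
Thus $k \leqs \log n$ and $m \leqs x_k(n)$, and (i) follows.

\medskip

\noindent \emph{Case 2. $k>d/4$}

\medskip

It is enough to show that $n \geqs 2^{d/4-1}$, since then $\gamma(n) \geqs d(d-2)/8 \geqs m^2$ and (iii) holds. By (A3) and (A4), we may assume that $p$ is odd and $\bar V$ is a constituent of $D=D^{\nu}$.

Write $D=\bigoplus_s D_s$, where $D_s$ is the sum of the common eigenspaces of the transpositions $(1,2),\ldots,(2h-1,2h)$ on which exactly $s$ of them act as $-1$. Applying (A1) to $D$ and to $D \otimes {\rm sgn}$, we see that $D_s \ne 0$ for some $s>h/2$ and for some $s<h/2$. Any transposition commutes with all but at most two of the chosen ones, so it maps $D_s$ into $D_{s-2}+\cdots+D_{s+2}$. If $D_s$ were zero whenever $|s-h/2| \leqs 1$, then $\sum_{s<h/2}D_s$ would be a proper nonzero submodule. Hence $D_s \ne 0$ for some $s$ with $|s-h/2| \leqs 1$. The $\binom{h}{s}$ eigenspaces making up $D_s$ are conjugate under $S_d$, so
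\[
2n \geqs \dim D \geqs \binom{h}{s} \geqs 2^{h/2+1} \geqs 2^{d/4}. \qedhere
\]
\end{proof}

\begin{prop}\label{p:cross}
Theorem \ref{t:notlie} is true for the groups of Lie type.
\end{prop}

\begin{proof}
Let $H_0$ be defined over $\F_t$, where $p \nmid t$. We use the Landazuri--Seitz lower bounds on $n$, as stated in \cite[Table 5.3.A]{KL}.

First assume $n \leqs 10$. Since $|H|>2^{19}$, the bounds show that $n \geqs 6$ and that $H_0$ is ${\rm U}_4(3)$, ${\rm U}_5(2)$, ${\rm Sp}_6(2)$ or $\Omega_8^{+}(2)$. Then $|H|<2^{30}<3^{\gamma(6)}$, so we may assume $q=2$ and therefore $H_0={\rm U}_4(3)$. Now $|H|<2^{25}<2^{\beta(7)}$, which leaves only $n=6$.

Next assume $n \geqs 11$. As $\beta(11)>36$, we may suppose that $|H|>2^{36}$. This removes all the exceptional entries of \cite[Table 5.3.A]{KL} other than $F_4(2)$, for which $n \geqs 44$. If $H_0$ is classical, let $a$ be the rank of the ambient algebraic group. Otherwise define $a$ as follows:
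\[
\begin{array}{c|ccccccccc}
H_0 & {}^2B_2 & {}^2G_2 & G_2 & {}^3D_4 & {}^2F_4 & F_4 & E_6^{\pm} & E_7 & E_8 \\ \hline
a & 3/2 & 2 & 3 & 4 & 4 & 5 & 6 & 8 & 11
\end{array}
\]
In every case, the degree bounds give $2n+1 \geqs t^a$ and the order formulae give $|\Aut(H_0)|<t^{2a(a+1)}$. Since $t$ and $q$ are coprime, $\log t \cdot \log q \geqs \log 3$. Writing $z=\log(2n+1)$, we obtain
\begin{equation}\label{e:cross}
\log_q|H| < \frac{2a(a+1)\log t}{\log q} \leqs \frac{2z^2}{\log 3}+2z.
\end{equation}
Put $w=\log(2n)$. Then $w>4.45$ and $z<w+0.065$, so the right hand side is less than $1.262w^2+2.17w+0.14$. This is less than $2w^2-w=\gamma(n)$.
\end{proof}

\section{Proof of Theorem \ref{t:main} for $H_0 \in \Lie(p)$}\label{s:lie}

We keep the notation of Section \ref{s:prel}. It remains to prove the following.

\begin{thm}\label{t:lie}
Suppose $H_0 \in \Lie(p)$. Then either part (i) or (iii) of Theorem \ref{t:main} holds, or $(H_0,n)$ is in one of the first four rows of Table \ref{tab:1}.
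\end{thm}

By a \emph{symmetry} we mean a symmetry of the Dynkin diagram that preserves root lengths. There is a symmetry $\tau$ such that $M(\mu)^{(t)} \cong M(\tau\mu)$ as $L$-modules for all $\mu$, and duality also acts on highest weights by a symmetry. Now $\bar V^{(q)}$ is isomorphic to $\bar V$ or $\bar V^*$. By the uniqueness of \eqref{e:st}, the weights $\mu_a$ and $\mu_{a+f}$ therefore agree up to a symmetry, where subscripts are read modulo $e$. Put
\[
g=\gcd(e,f), \qquad i=e/g, \qquad \ell=\prod_{a=0}^{g-1}\dim M(\mu_a).
\]
Then $n=\ell^i$ and $t=p^{gi} \leqs q^i$ (compare \cite[Proposition 5.4.6]{KL}).

Set $b=31$ if $X=D_4$, and $b=\dim X+1$ otherwise. The order formulae give $|\Aut(H_0)|<2e\,t^{b-1}$. As $e \leqs if$ and $i \leqs q^{i-1}$, it follows that
\begin{equation}\label{e:order}
|H|<2fq^{ib-1}.
\end{equation}
So the bound in (iii) holds if $ib \leqs \beta(n)$, and the bound in (i) holds if $ib \leqs x_k(n)^2$.

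\begin{lem}\label{l:field}
If $\bar V^{(t)}$ is isomorphic to $\bar V$ or $\bar V^*$, then $g=f$ and $t=q^i$. The hypothesis holds if $X$ is not of type $D_r$, and also if $V$ is a tensor module.
\end{lem}

\begin{proof}
Let $s=p^g$. Since $g=\gcd(e,f)$, the module $\bar V^{(s)}$ is isomorphic to $\bar V$ or $\bar V^*$. Hence $\bar V^{(s^2)} \cong \bar V$, and (S2) gives $\F_s \subseteq \F_q \subseteq \F \subseteq \F_{s^2}$.

Suppose $q \ne s$. Then $\F=\F_q=\F_{s^2}$, so $G_0$ is not unitary, and (S2) forces $\bar V^{(s)} \cong \bar V^*$. But then $L$ fixes a nondegenerate hermitian form on $V$ by \cite[Lemma 2.10.15]{KL}, contrary to (S3).

For the last assertion, note that outside type $D_r$ the symmetry $\tau$ is trivial or induces duality, while in type $D_r$ it fixes the weights $\mu_a$ of a tensor module.
\end{proof}

\begin{lem}\label{l:dim}
Let $X$ be classical and let $\mu$ be a $p$-restricted weight of degree $j \geqs 1$.
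\begin{itemize}
\item[{\rm (i)}] In type $A_r$ we have $\dim M(\mu) \geqs \binom{d}{h}$ for each positive integer $h \leqs \min\{j,d/2\}$.
\item[{\rm (ii)}] In the other types, $\dim M(\mu) \geqs 2^j\binom{r}{j}$ if $j \leqs d/4$. If $j>d/4$, then $\dim M(\mu)$ is at least $2^r$ in types $B_r$ and $C_r$, and at least $2^{r-1}$ in type $D_r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\mu$ as a nonincreasing integer vector $(m_1,\ldots,m_d)$, normalised so that $m_{\lceil d/2 \rceil}=0$. Then $j=\sum_a|m_a|$. By Premet's theorem \cite{Premet}, which holds in type $A$ for all $p$, the module $M(\mu)$ has the same set of weights as its counterpart in characteristic zero. So if a weight has a coordinate $m$ with $|m| \geqs 2$ and also a zero coordinate, then we obtain another weight by replacing the pair $(m,0)$ by $(m-1,1)$ or $(m+1,-1)$, according to the sign of $m$. Call this \emph{spreading}. It preserves $\sum_a|m_a|$ and creates one more nonzero coordinate.

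If $\mu$ has at most $h$ nonzero coordinates, then repeated spreading produces a weight with exactly $h$, because $h \leqs j$. Its orbit under the Weyl group $S_d$ has size at least $\binom{d}{h}$.

Otherwise, $0$ occurs fewer than $d-h$ times in $\mu$, and any other value occurs at most $d/2 \leqs d-h$ times. The multiplicities of the values then form a partition of $d$ dominated by $(d-h,h)$. So the stabiliser of $\mu$ has order at most $(d-h)!\,h!$, and the orbit of $\mu$ has size at least $\binom{d}{h}$.

(ii) Use the standard coordinates $(m_1,\ldots,m_r)$. The Levi subgroup with simple roots $\alpha_1,\ldots,\alpha_{r-1}$ has type $A_{r-1}$, and it has a composition factor of highest weight $\mu$ on $M(\mu)$. Hence the vectors obtained from $\mu$ by spreading are again weights. A weight with $s$ nonzero coordinates has at least $2^s\binom{r}{s}$ conjugates under the Weyl group, except that this bound must be halved when $X=D_r$ and $s=r$.

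If $j \leqs d/4$, then $j \leqs r/2$ and $\mu$ is a partition of $j$. Spreading gives a weight with $s=j$.

Suppose $j>d/4$. If $\mu$ has fewer than $r/2$ nonzero coordinates, then it is a partition of $j$, and spreading gives a weight with $s=\lceil r/2 \rceil$. So there is always a weight with $s \geqs r/2$, and then $\binom{r}{s} \geqs 2^{r-s}$.
\end{proof}

\begin{lem}\label{l:key}
With the notation of Lemma \ref{l:dim}, put $N=\dim M(\mu)$.
\begin{itemize}
\item[{\rm (i)}] If $j \leqs d/4$, then $N \geqs 2^j$ and $N \geqs \binom{\sqrt{b}}{j}$.
\item[{\rm (ii)}] If $j>d/4$, then $\beta(N) \geqs \dim X+1$.
\end{itemize}
\end{lem}

\begin{proof}
First assume $X$ is not of type $A_r$. Then $b \leqs 2r^2+r+1 \leqs (3r/2+1)^2$, so $0<\sqrt{b}-s \leqs 2(r-s)$ for $0 \leqs s \leqs r/2-1$. Therefore $\binom{\sqrt{b}}{j} \leqs 2^j\binom{r}{j}$ for $j \leqs r/2$, which gives (i). Part (ii) holds because $\gamma(2^{r-1})=r(2r-1)$ and $\gamma(2^r)>r(2r+1)$.

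In type $A_r$ we have $\sqrt{b}=d$, so (i) is immediate. For (ii), let $h=\lfloor d/4 \rfloor+1$ and $N_d=\binom{d}{h}$, so that $N \geqs N_d$. Since $\beta(N)>2(\log N+3/4)^2$, it suffices to prove that
\[
N_d \geqs 2^{d/\sqrt{2}-3/4}.
\]
For $2 \leqs d \leqs 9$ the values of $N_d$ are $2,3,6,10,15,21,56,84$, and the inequality holds. For $d \geqs 6$ we have $(d-h)/(h+1) \geqs 5/4$ and $h/(d-h+1) \geqs 1/3$. Vandermonde's identity then gives
\[
N_{d+4} \geqs \binom{d}{h+1}+4\binom{d}{h}+6\binom{d}{h-1} \geqs \frac{29}{4}N_d>2^{4/\sqrt{2}}N_d,
\]
and the result follows by induction.
\end{proof}

\begin{prop}\label{p:tensor}
If $V$ is a tensor module, then Theorem \ref{t:main}(i) holds.
\end{prop}

\begin{proof}
Put $j_a=\deg \mu_a$ and $j=j_0+\cdots+j_{g-1}$. Two weights of degree at most $d/4$ that agree up to a symmetry have equal degrees, so $V$ has degree $k=ij$. Lemma \ref{l:key}(i) gives $n \geqs 2^k$.

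Let $y=\sqrt{b}$. By \eqref{e:order}, we need to show that $y\sqrt{i} \leqs x_k(n)$. This is clear if $y\sqrt{i} \leqs k$, so assume $y>j\sqrt{i}$. The ratios $(y-s)/(s+1)$ with $0 \leqs s<j$ are positive and decreasing, whence $\binom{y}{j} \leqs \prod_{a<g}\binom{y}{j_a} \leqs \ell$ by Lemma \ref{l:key}(i). Now Lemma \ref{l:ineq}(ii) yields $\binom{y\sqrt{i}}{k} \leqs \ell^i=n$, as required.
\end{proof}

For the exceptional types we need the following information from \cite{Lubeck} on the dimensions of the nontrivial irreducible $X$-modules:
\begin{equation}\label{e:exc}
\begin{array}{llll} \hline
X & b & \mbox{Smallest dimensions} & \mbox{All others} \\ \hline
F_4 & 53 & 26-\delta_{3,p}, \mbox{ and $52$ if $p \geqs 3$} & \geqs 196 \\
E_6 & 79 & 27,\; 78-\delta_{3,p} & \geqs 324 \\
E_7 & 134 & 56,\; 133-\delta_{2,p} & \geqs 856 \\
E_8 & 249 & 248 & \geqs 3626 \\ \hline
\end{array}
\end{equation}

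\begin{prop}\label{p:nontensor}
Theorem \ref{t:lie} is true when $V$ is not a tensor module.
\end{prop}

\begin{proof}
If $\beta(\ell) \geqs b$, then $\beta(n) \geqs ib$ by Lemma \ref{l:ineq}(i), and (iii) holds. So assume $\beta(\ell)<b$. Lemma \ref{l:key}(ii) excludes the classical groups with $X \ne D_4$. The groups of type ${}^2B_2$, ${}^2G_2$ and $G_2$ are excluded because $\ell \geqs 4$ and $\beta(4)=16$. Moreover,
\[
\beta(9)>31, \quad \beta(25)>53, \quad \beta(77)>79, \quad \beta(856)>134, \quad \beta(3626)>249.
\]
So $(X,\ell)$ is one of $(D_4,8)$, $(E_6,27)$, $(E_7,56)$, $(E_7,133-\delta_{2,p})$ and $(E_8,248)$.

In each of these cases $4u^2+3u>b$, where $u=\log \ell$. By Lemma \ref{l:ineq}(i), we may therefore assume that $i=1$ and $n=\ell$. If $X=D_4$, then $G_0={\rm P\Omega}_8^{\pm}(q)$ by (S3), which was dealt with in Lemma \ref{l:red}. In the other cases $t=q$ by Lemma \ref{l:field}, and we obtain the first four rows of Table \ref{tab:1}.
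\end{proof}

Theorem \ref{t:lie} follows from the last two propositions. Together with Theorem \ref{t:notlie}, it proves Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:eps}}\label{s:eps}

So far we have not used the maximality of $H$. It is needed for the boundary case $k=2/\e$, through the next lemma. Results of this kind are well known (see \cite{Seitz88,Schaffer}), and we include a proof of the version we require.

\begin{lem}\label{l:orbit}
Suppose $H_0 \in \Lie(p)$ is classical, $d>8$ and $V$ is a tensor module. Then exactly one of $\mu_0,\ldots,\mu_{g-1}$ is nonzero.
\end{lem}

\begin{proof}
By Lemma \ref{l:field}, $g=f$. For $0 \leqs a<f$, let $U_a$ be the product of the factors in \eqref{e:st} whose subscripts are congruent to $a$ modulo $f$. Suppose that $s \geqs 2$ of the $U_a$ are nontrivial. Letting one copy of $L$ act on each of them, we extend $\rho$ from the diagonal subgroup $L$ to a representation $\rho:L^s \to {\rm GL}_n(\K)$.

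Let $\varphi$ be an automorphism of ${\rm GL}_n(\K)$ composed of an inner automorphism, a Frobenius map $x \mapsto x^{p^c}$ and possibly the inverse-transpose map. Suppose $\varphi$ normalises $\rho(L)$, so that $\varphi\rho=\rho\alpha$ on $L$ for some $\alpha \in \Aut(L)$. Both $\varphi$ and $\alpha$ act on the factorisation \eqref{e:st} by a cyclic shift and symmetries. By uniqueness, the twists of the $U_a$ by $\varphi$ are isomorphic, in some order, to their twists by $\alpha$. So $\alpha$ extends to an automorphism $\tilde\alpha$ of $L^s$ such that $\varphi\rho$ and $\rho\tilde\alpha$ are equivalent. These representations agree on $L$, which is irreducible, so they are equal by Schur's lemma. Thus $\varphi$ normalises $\rho(L^s)$. If $\alpha=1$ and $f$ divides $c$, then we can take $\tilde\alpha=1$, and $\varphi$ centralises $\rho(L^s)$.

The last statement shows that $\rho(L^s) \leqs {\rm GL}_n(\F)$, and that $\rho(L^s)$ fixes the bilinear or hermitian form defining $G_0$, if there is one. If $p=2$ and $G_0$ is orthogonal, then each nontrivial $U_a$ is symplectic, so $L^s$ fixes a quadratic form with the given polarisation (see \cite[Section 4.4]{KL}). This is the form defining $G_0$, since an irreducible group fixes at most one such form.

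As $L^s$ is perfect, it therefore maps onto a subgroup $J \cong H_0^s$ of $G_0$. Each element of $H$ is induced by some $\varphi$ as above, so $H \leqs N_G(J)<G$. By maximality, $J$ is a normal subgroup of $H$, which contradicts (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eps}]
We assume throughout that $n$ is large in terms of $\e$. All estimates are uniform in $q$.

Suppose $|H| \geqs q^{n^{\e}}$. Parts (ii) and (iii) of Theorem \ref{t:main} are impossible, so (i) holds. Since $\binom{x}{k} \geqs (x/k)^k$ for $x \geqs k$, we get
\[
n^{\e}<x_k(n)^2 \leqs k^2n^{2/k} \leqs n^{2/k}(\log n)^2.
\]
This fails for all $k \geqs \lfloor 2/\e \rfloor+1$, so $k \leqs 2/\e$. If $H_0=A_d$, then $d$ is large because $n \leqs d^k$. Hence \eqref{e:alt} holds (trivially so if $k=1$), and $\log|H| \leqs d\log d=O(n^{1/k}\log n)$. This forces $k \leqs 1/\e$.

Conversely, if $H_0=A_d$, $k \leqs 1/\e$ and $d \geqs 3q$, then $|H| \geqs (d/3)^d \geqs q^d \geqs q^{n^{\e}}$.

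Finally, let $H_0$ be classical and let $V$ be a tensor module of degree $k=ij \leqs 2/\e$, with $j$ as in the proof of Proposition \ref{p:tensor}. Again $d$ is large. We have $t=q^i$ by Lemma \ref{l:field}, and $|H_0|>t^{\dim X}/2d$. Therefore
\[
\log_q|H| \geqs (i\kappa-o(1))d^2,
\]
where $\kappa=1$ in type $A_r$ and $\kappa=1/2$ otherwise. If $k<2/\e$, then $n^{\e} \leqs d^{k\e}=o(d^2)$ and we are done. So let $k=2/\e$, in which case $k \geqs 3$ and $n^{\e}=\ell^{2/j} \leqs d^2$. We may assume $i\kappa \leqs 1$. Then either $i=1$ and $j \geqs 3$, or $(i,\kappa)=(2,1/2)$ and $j \geqs 2$.

By Lemma \ref{l:orbit}, $\ell=\dim M(\mu)$ for a $p$-restricted weight $\mu$ of degree $j$. Recall that the Weyl module for ${\rm GL}_d$ labelled by a fixed partition $\nu$ of $m$ has dimension $(c_{\nu}+o(1))d^m$, where $m!\,c_{\nu}$ is the degree of the corresponding character of $S_m$. Thus $c_{\nu}=1/2$ if $m=2$, and $c_{\nu} \leqs 1/3$ if $m=3$, while $c_{\nu} \leqs (m!)^{-1/2}$ in general.

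In types $B_r$, $C_r$ and $D_r$, the weight $\mu$ is a partition of $j$, and $M(\mu)$ is a composition factor of the restriction of the corresponding Weyl module. So $\ell^{2/j} \leqs (c_{\mu}^{2/j}+o(1))d^2$. Here $c_{\mu}^{2/j}$ equals $1/2$ if $j=2$, and it is less than $1/2$ if $j \geqs 3$. In both cases it is less than $i\kappa$.

In type $A_r$ we have $j \geqs 3$. The positive and negative coordinates of $\mu$ define two partitions of total size $j$, one of which has size at least $2$. Now $M(\mu)$ is a composition factor of the tensor product of the first Weyl module with the dual of the second. Hence $\ell^{2/j} \leqs (2^{-2/j}+o(1))d^2$, and $2^{-2/j}<1=i\kappa$.
\end{proof}

\section{Proof of Theorem \ref{t:explicit}}\label{s:explicit}

In this section we assume that $n \geqs 37$ and $|H| \geqs q^{(6n)^{2/3}}$. In particular, $|H|>q^{36.6}$.

\begin{prop}
If $H_0 \notin \Lie(p)$, then part (i) or (ii) of Theorem \ref{t:explicit} holds.
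\end{prop}

\begin{proof}
Suppose $H_0$ is sporadic. Table \ref{tab:spor} excludes every group except ${\rm Suz}$, ${\rm Co}_3$, ${\rm Co}_2$, ${\rm Fi}_{22}$, ${\rm Ru}$ and ${\rm Co}_1$. For these, \cite{HM} shows that $n \geqs 64$, and that $n>250$ in the last case. So $(6n)^{2/3}>c$, a contradiction.

Suppose $H_0=A_d$ and $V$ is not the fully deleted permutation module. Then $d \geqs 15$, since $14!<2^{36.6}$. If $n \leqs 250$, then \cite{HM} gives $d \leqs 25$ and $n \geqs 64$, with $n \geqs 128$ when $d \geqs 19$. This is impossible, as $\log 18!<384^{2/3}$ and $\log 25!<768^{2/3}$. If $n>250$, then $d \geqs 35$ because $\log 34!<1500^{2/3}$. But $\log d!<(3d(d-5)/2)^{2/3}$ for $d \geqs 35$, so \eqref{e:james} gives a contradiction.

Now let $H_0$ be of Lie type. The right hand side of \eqref{e:cross} is less than $(6n)^{2/3}$ for $n \geqs 200$, so $n<200$. Also $|\Aut(H_0)|>2^{36}$, and $|\Aut(H_0)|>3^{36}$ if $t$ is even. By \cite[Table 5.3.A]{KL}, the possibilities are as follows:
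\begin{itemize}
\item[(a)] ${\rm L}_5^{\pm}(3)$, ${\rm L}_8^{\pm}(2)$, ${\rm PSp}_6(5)$, or ${\rm PSp}_4(t)$ with $t=13,17,19$. Here $n \geqs 60$ and $|H|<q^{50}$.
\item[(b)] ${\rm U}_6(3)$, ${\rm U}_9(2)$ or ${\rm PSp}_6(7)$. Here $n \geqs 170$ and $|H|<q^{60}$.
\item[(c)] ${\rm PSp}_8(3)$, with $n \geqs 40$ and $|H|<2^{58}$, or ${\rm PSp}_{10}(3)$, with $n \geqs 121$ and $|H|<2^{88}$.
\end{itemize}
Cases (a) and (b) contradict our assumption on $|H|$. In (c) it forces $q=2$, and then \cite{HM} gives $n=40$ or $n=121$, respectively.
\end{proof}

\begin{prop}
If $H_0 \in \Lie(p)$, then part (i) or (ii) of Theorem \ref{t:explicit} holds.
\end{prop}

\begin{proof}
By \eqref{e:order} we have $|H|<q^{ib}$, so
\begin{equation}\label{e:36}
36\ell^{2i}<(ib)^3.
\end{equation}
We use two consequences of \cite{Lubeck}. Every nontrivial irreducible $X$-module has dimension at least $\sqrt{b}$. If its dimension is less than $b/3$, then $X$ is classical and the dimension is $d$. The first fact and \eqref{e:36} give $36\ell^{2i-6}<i^3$, so $i \leqs 2$.

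Suppose $i=2$. Then $\ell \geqs 7$ and $9\ell^4<2b^3$, which implies that $b \geqs 23$ and $\ell<b/3$. So $X$ is classical and $\ell=d$. If $X \ne D_4$, then $V$ has degree $2$. If $X=D_4$, then $g=f$, since otherwise $t \leqs q$ and $|H|<q^{31}$. As $\bar V^{(q)} \cong \bar V$, it follows that $\bar V$ is a Frobenius twist of $M(\mu) \otimes M(\mu)^{(q)}$, where $\dim M(\mu)=8$ and $\tau\mu=\mu$. Hence $H_0={\rm P\Omega}_8^{\pm}(q^2)$ and $V$ has degree $2$, after applying triality in the plus type case if necessary.

Now let $i=1$, so $37 \leqs n<b^{3/2}/6$ and $b \geqs 37$. If $X$ is exceptional, then \eqref{e:exc} and Lemma \ref{l:field} give the entries in Table \ref{tab:2}. Assume $X$ is classical and $V$ has degree at least $3$. If \eqref{e:st} had more than one nontrivial factor, then $n \geqs \min\{d^3,db/3\} \geqs b^{3/2}/3$. So $\bar V$ is a Frobenius twist of $M(\mu)$ for a $p$-restricted weight $\mu$.

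In type $A_r$ we have $d \geqs 7$ and $n<d^3/6$. For $d=7,8$, the tables in \cite{Lubeck} show that $d=8$ and $\mu \in \{\l_3,\l_4\}$, up to duality. Let $d \geqs 9$. Then $\binom{d}{4}>d^3/6$, so $\deg \mu=3$ by Lemma \ref{l:dim}(i). Up to duality, there are four such weights besides $\l_3$. If $\mu$ is $\l_1+\l_2$ or $3\l_1$, then $\l_1+\l_2$ and $\l_3$ are weights, so $n \geqs d(d-1)+\binom{d}{3}$. If $\mu$ is $\l_2+\l_{d-1}$ or $2\l_1+\l_{d-1}$, then $\l_2+\l_{d-1}$ is a weight, so $n \geqs 3\binom{d}{3}$. Both bounds exceed $d^3/6$. Thus $\mu=\l_3$, and $t=q$ by Lemma \ref{l:field}.

In the other types we have $r \geqs 4$ and $n<b^{3/2}/6<r^3$. By \cite[Theorem 5.1]{Lubeck} and the tables in \cite{Lubeck} for $r \leqs 11$, the only modules of degree at least $3$ in this range are spin modules, with $p=2$ in type $C_r$. The condition $37 \leqs n<b^{3/2}/6$ gives $6 \leqs r \leqs 8$ in types $B_r$ and $C_r$, and $7 \leqs r \leqs 9$ in type $D_r$. Lemma \ref{l:field} gives $t=q$ unless $H_0={\rm P\Omega}_{16}^{-}(t)$. In that case $\bar V^{(t)} \not\cong \bar V \cong \bar V^*$, so $t^2 \leqs q$ and $|H|<q^{61}$, contrary to our assumption. The remaining cases are listed in Table \ref{tab:2}.
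\end{proof}

\section{Sharpness of the bounds}\label{s:sharp}

\begin{prop}\label{p:sharp}
Let $(X,\l)$ be $(A_{d-1},\l_k)$ with $2 \leqs k \leqs d/4$, or $(D_r,\l_r)$ with $r \geqs 5$ odd. Put $n=\binom{d}{k}$ or $n=2^{r-1}$, respectively. For each sufficiently large prime $p$, there is a group $G$ with socle ${\rm L}_n(p)$ and a maximal subgroup $H \in \cS$ with $\bar V=M(\l)$ such that, as $p \to \infty$,
\[
|H| \sim 2p^{x_k(n)^2-1} \quad \mbox{or} \quad |H| \sim 2p^{\gamma(n)},
\]
respectively.
\end{prop}

\begin{proof}
Let $L=X(\F_p)$ be the split group, let $\rho$ be the representation of $X$ on $M(\l)$, and let $H_0$ be the image of $L$ in $G_0={\rm L}_n(p)$. The module is minuscule and not self-dual. For large $p$, it does not occur as the restricted module in any of the irreducible triples of Seitz \cite[Theorem 1 and Table 1]{Seitz87}, as amended in \cite{CT}. So $\rho(X)$ is a maximal closed connected subgroup of ${\rm SL}_n(\K)$.

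For $\Gamma \leqs {\rm SL}_n(p)$, let $\Gamma^+$ be the subgroup generated by its elements $u$ of order $p$, and let $\tilde\Gamma$ be the connected algebraic group generated by the corresponding one-parameter subgroups $\{u^z : z \in \K\}$. Nori \cite[Theorem B]{Nori} proved that $\Gamma^+=\tilde\Gamma(\F_p)^+$ when $p$ is large in terms of $n$. If $\Gamma$ contains $\rho(L)$, then $\tilde\Gamma$ contains the root subgroups of $\rho(X)$, so it equals $\rho(X)$ or ${\rm SL}_n(\K)$. Hence $\Gamma$ normalises $\rho(L)$ or equals ${\rm SL}_n(p)$. This shows that $N_{G_0}(H_0)$ is maximal in $G_0$.

Let $H$ be the normaliser of $H_0$ in $\Aut(G_0)$ and put $G=G_0H$. Then $H$ is maximal in $G$. Every automorphism of $H_0$ sends $V$ to $V$ or $V^*$, and $V$ is absolutely irreducible and not self-dual, so $H \cong \Aut(H_0)$. Thus $H \in \cS$ and $|H| \sim 2p^{\dim X}$. Finally, $\dim X$ equals $d^2-1=x_k(n)^2-1$ in the first case, and $r(2r-1)=\gamma(n)$ in the second.
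\end{proof}

The half-spin modules are not tensor modules, so they fall only under part (iii) of Theorem \ref{t:main}. For fixed $k$ and large $d$, the exterior powers fall only under part (i). This justifies the claim of optimality in Section \ref{s:intro}.

\end{document}
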